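\documentclass[12pt]{amsart}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[A short proof of the trace formula]
{A short proof of the trace formula for a class of tri-diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Djakov--Mityagin trace formula for tri-diagonal matrices
from the Schwarz lemma and one elementary bound for sums of eigenvalues.
We also give short proofs of their eigenvalue asymptotics and of their
irreducibility theorem. All three results are obtained under weaker
assumptions.
\end{abstract}

\maketitle

MSC: 47B36

\section{Introduction}

Let $L$ and $B$ be the matrices that act on sequences
$f=(f_k)_{k\geq 1}$ by
$$
(Lf)_k=k^2f_k, \qquad (Bf)_k=c_{k-1}f_{k-1}+b_kf_{k+1},
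$$
where the complex numbers $b_k, c_k$ satisfy
\begin{equation}
\label{growth}
|b_k|,\,|c_k|\leq Mk^\alpha, \qquad M>0, \quad 0\leq\alpha<1.
\end{equation}
We put $b_k=c_k=f_k=0$ for $k\leq 0$, and regard $L+zB$,
$z\in\mathbb{C}$, as an operator in $\ell^2(\mathbb{N})$ with domain
$D(L)=\{f:\; Lf\in\ell^2\}$. The model example is
\begin{equation}
\label{model}
b_k=c_k=k^\alpha,
\end{equation}
which contains the Mathieu matrices ($\alpha=0$) and the simplified
Jaynes--Cummings matrices ($\alpha=1/2$).

Denote by $E_n(z)$ the eigenvalue branch with $E_n(0)=n^2$. In any given
disk, all but finitely many of these branches are analytic (see
Section~2). P.~Djakov and B.~Mityagin \cite{DM} proved three theorems
about them. Our main subject is the first one, the trace formula.
\vspace{3mm}

1. The regularized trace is the sum of the differences $E_n(z)-n^2$.
The finitely many eigenvalues that may branch enter this sum with their
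algebraic multiplicities, in any order.

\begin{Theorem}
\label{thm1}
Let \eqref{growth} hold with $\alpha<3/4$, and let the finite limit
$\ell=\lim_k b_kc_k/k$ exist; for $\alpha<1/2$ this is automatic, with
$\ell=0$. Then
\begin{equation}
\label{trace}
tr(z):=\sum_{n=1}^\infty\left(E_n(z)-n^2\right)=-\frac{\ell}{2}\,z^2,
\qquad z\in\mathbb{C},
\end{equation}
with uniform convergence on bounded sets. In particular, $tr(z)$ is
entire.
\end{Theorem}

For $\alpha\leq 1/2$ this is \cite[Theorem 1]{DM}. The case $\alpha<1/2$
is also within reach of general results on relatively compact
perturbations; see \cite{SP} and \cite[Section 7.6]{DM}. The proof in
\cite{DM} writes every Taylor coefficient of $E_n$ as a contour integral,
moves the contours to vertical lines, and estimates the integrands in
three ranges. It then needs a residue computation for the coefficient of
$z^4$, a rearrangement of a double series, and analytic continuation past
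the branch points.

We replace these steps by one observation: if $|z|\leq n^{1-\alpha}/(4M)$,
then {\em the $n$-th partial sum of \eqref{trace} has modulus at most
$|zb_n|$} (Lemma~\ref{key}). The Schwarz lemma then shows that only its
quadratic term survives as $n\to\infty$. The whole proof is in
Sections~2 and~3.

Estimating sums of eigenvalues on growing disks is part of Sch\"afke's
approach to irreducibility \cite[pp. 88--89]{MSW}. In that context
\cite[Section 5.3]{DM} bounds the partial sums by $2n^2$, which just fails
to give \eqref{trace} for $\alpha=1/2$. Our bound is at most $n/4$. It
comes from the classical Lyapunov argument behind inertia theorems
\cite{OS}, which shows that a spectral subspace is the graph of a
contraction. For such graph representations see H.~Langer and C.~Tretter
\cite{LT}.
\vspace{3mm}

2. The second theorem describes a single eigenvalue of large index.

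\begin{Theorem}
\label{thm2}
Let \eqref{model} hold with $0\leq\alpha<1$, and let $R>0$. For large $n$
the function $E_n$ is analytic in $|z|\leq R$, and uniformly in this disk
\begin{multline*}
E_n(z)=n^2+z^2\left(\frac{1-2\alpha}{2n^{2-2\alpha}}
+\frac{\alpha^2-\alpha}{n^{3-2\alpha}}
+\frac{(1-2\alpha)(8\alpha^2-14\alpha+3)}{24n^{4-2\alpha}}\right)\\
+O\left(n^{\max(2\alpha-5,\,4\alpha-6)}\right).
\end{multline*}
\end{Theorem}

In \cite[Theorem 2]{DM} this is proved for $\alpha\leq 2/3$, by computing
the Taylor coefficients up to $z^8$ and estimating the others. In
Section~4 we need to compute only the coefficient of $z^2$. The others are
bounded by a formal version of successive diagonalization, a standard
method applied to Jacobi matrices by J.~Janas and S.~Naboko \cite{JN}; see
also \cite{BNS}.
\vspace{3mm}

3. The Spectral Riemann Surface
$$
G=\{(\lambda,z)\in\mathbb{C}^2:\;\lambda\in Sp(L+zB)\}
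$$
is called {\em irreducible} if the germs of all $E_n$ at $0$ are analytic
continuations of one another.

\begin{Theorem}
\label{thm3}
If \eqref{model} holds with $0\leq\alpha\leq 1/2$, then $G$ is
irreducible.
\end{Theorem}

In \cite[Theorem 3]{DM} the interval $0.085<\alpha<(2-\sqrt2)/4$ is left
out, and several inequalities are checked by plotting. Like \cite{DM}, we
follow the scheme of Sch\"afke \cite{MSW} (see also H.~Volkmer \cite{V}).
In Section~5 we apply it to the resolvent instead of the operator. This
closes the gap, and the signs that remain to be checked need no numerical
work.

\section{Localization of the spectra}

1. This section is routine perturbation theory (see \cite{K}). Assume
\eqref{growth} and set
$$
\mu_n=n^2+n,\qquad R_n=\frac{n^{1-\alpha}}{4M},\qquad
\Delta_n=\{z:\;|z|\leq R_n\}.
$$
Since $|k^2-\mu_n|\geq\max(k,n)\geq k^\alpha n^{1-\alpha}$, we have
\begin{equation}
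\label{gap}
4M|z|\,k^\alpha\leq|k^2-\mu_n|,\qquad k\geq 1,\quad z\in\Delta_n.
\end{equation}
The operator $B(\lambda-L)^{-1}$ is a sum of two weighted shifts, so
\begin{equation}
\label{shift}
\|B(\lambda-L)^{-1}\|\leq 2M\sup_k\frac{k^\alpha}{|\lambda-k^2|}.
\end{equation}
Hence $\|zB(\lambda-L)^{-1}\|\leq 1/2$ for $|\lambda|=\mu_n$ and
$z\in\Delta_n$. For these $\lambda$ and $z$ the resolvent
\begin{equation}
\label{res}
(\lambda-L-zB)^{-1}=(\lambda-L)^{-1}
\left(1-zB(\lambda-L)^{-1}\right)^{-1}
\end{equation}
exists, is of trace class, and is analytic in $z$. So the spectrum is
discrete, and the Riesz projector
$$
P_n(z)=\frac{1}{2\pi i}\int_{|\lambda|=\mu_n}
(\lambda-L-zB)^{-1}\,d\lambda
$$
has the same rank $n$ as $P_n(0)$. Thus $L+zB$ has exactly $n$ eigenvalues
in $|\lambda|<\mu_n$, and their regularized sum
$$
T_n(z)=\operatorname{Trace}\big((L+zB)P_n(z)\big)-\sum_{k=1}^n k^2
$$
is analytic in $\Delta_n$. It is an even function, because conjugation by
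$\operatorname{diag}((-1)^k)$ turns $L+zB$ into $L-zB$.
\vspace{3mm}

2. Put $\mu_0=0$, $T_0=0$ and $\Delta_0=\Delta_1$. For $z\in\Delta_{n-1}$
exactly one eigenvalue satisfies $\mu_{n-1}\leq|\lambda|<\mu_n$. It is
simple, and it is the analytic branch
\begin{equation}
\label{En}
E_n(z)=n^2+T_n(z)-T_{n-1}(z)=n^2+\sum_{j\geq 1}a_j(n)z^j,
\end{equation}
where $a_j(n)=0$ for odd $j$. If $z\in\Delta_N$, this defines $E_n(z)$ for
all $n>N$, and for $n\geq N$ the $n$-th partial sum of \eqref{trace} is
$T_n(z)$. So $tr(z)$ means $\lim_n T_n(z)$, in agreement with
\cite[Section 5.4]{DM}.

\section{The regularized trace}

1. The upper left $n\times n$ corner of $L+zB$ has trace
$\sum_{k\leq n}k^2$, and the first $n$ rows have only one entry outside
this corner, namely $zb_n$. That entry controls $T_n$.

\begin{Lemma}
\label{key}
If \eqref{growth} holds and $z\in\Delta_n$, then
$|T_n(z)|\leq|zb_n|\leq n/4$.
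\end{Lemma}

\begin{proof}
Write $A=L+zB$. Let $J$ be the diagonal matrix with entries $1$ for
$k\leq n$ and $-1$ for $k>n$. For $f\in D(L)$,
$$
\operatorname{Re}\langle J(A-\mu_n)f,f\rangle
\leq-\sum_k|k^2-\mu_n|\,|f_k|^2+2M|z|\sum_k k^\alpha|f_kf_{k+1}|\leq 0,
$$
by \eqref{gap} and the inequality
$2|f_kf_{k+1}|\leq|f_k|^2+|f_{k+1}|^2$.

The range $V\subset D(L)$ of $P_n(z)$ is an $n$-dimensional invariant
subspace, on which all eigenvalues of $A-\mu_n$ have negative real part.
Hence every solution of $f'=(A-\mu_n)f$ in $V$ tends to $0$ as
$t\to+\infty$. Along a solution, $\langle Jf,f\rangle$ has derivative
$2\operatorname{Re}\langle J(A-\mu_n)f,f\rangle\leq 0$, so its initial
value is nonnegative. In other words,
\begin{equation}
\label{cone}
\sum_{k>n}|f_k|^2\leq\sum_{k\leq n}|f_k|^2\qquad\text{for all }f\in V.
\end{equation}

Therefore the map $f\mapsto(f_1,\dots,f_n)$ from $V$ to $\mathbb{C}^n$ is
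injective, hence bijective. Let $v^1,\dots,v^n$ be the basis of $V$ with
$v^j_k=\delta_{jk}$ for $k\leq n$. In this basis
$$
\operatorname{Trace}(A|_V)=\sum_{j=1}^n(Av^j)_j
=\sum_{j=1}^n j^2+zb_n\,v^n_{n+1}.
$$
So $T_n(z)=zb_nv^n_{n+1}$. Here $|v^n_{n+1}|\leq 1$ by \eqref{cone}, and
$|zb_n|\leq R_nMn^\alpha=n/4$.
\end{proof}

2. {\em Proof of Theorem \ref{thm1}.} Put $p_k=b_kc_k$. For small $z$, let
$f=e_n+O(z)$ be the analytic eigenvector for $E_n(z)$ with $f_n=1$, where
$e_n$ is the $n$-th unit vector. It satisfies
\begin{equation}
\label{rows}
(E_n(z)-k^2)f_k=z(c_{k-1}f_{k-1}+b_kf_{k+1}),\qquad k\geq 1.
\end{equation}
The equations with $k=n\pm 1$ give
$$
f_{n-1}=\frac{zb_{n-1}}{2n-1}+O(z^2),\qquad
f_{n+1}=-\frac{zc_n}{2n+1}+O(z^2),
$$
and then the one with $k=n$ gives the usual second order formula
\begin{equation}
\label{a2}
a_2(n)=\frac{p_{n-1}}{2n-1}-\frac{p_n}{2n+1}.
\end{equation}
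These numbers telescope. Hence the even function $T_n(z)+p_nz^2/(2n+1)$
vanishes at $0$ to order at least $4$. By Lemma~\ref{key} its modulus on
$\Delta_n$ is at most $n/4+n/32$, so the Schwarz lemma yields
\begin{equation}
\label{main}
\left|T_n(z)+\frac{b_nc_n}{2n+1}\,z^2\right|
\leq\frac{9n}{32}\left|\frac{z}{R_n}\right|^4
=72M^4|z|^4n^{4\alpha-3},\qquad z\in\Delta_n.
\end{equation}
Let $n\to\infty$. Since $R_n\to\infty$ and $4\alpha<3$, we get
$T_n(z)\to-\ell z^2/2$ uniformly on bounded sets. \qed

\section{Asymptotics of the eigenvalues}

1. In this section and the next we assume \eqref{model} and take $M=1$.
The following bound was found by computation for $j\leq 12$ in
\cite[Section 3]{ADM}.

\begin{Lemma}
\label{order}
For each $j\geq 1$ we have $a_j(n)=O(n^{2-j(2-\alpha)})$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
For real $m$, let $\mathcal{S}^m$ be the space of matrices $X$ with
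finitely many nonzero diagonals, each of the form
$X_{k+d,k}=k^mx_d(1/k)$ for large $k$, with $x_d$ analytic at $0$. Thus
$L\in\mathcal{S}^2$ and $B\in\mathcal{S}^\alpha$. We use two facts.

(i) If $X\in\mathcal{S}^m$ and $Y\in\mathcal{S}^{m'}$, then
$[X,Y]\in\mathcal{S}^{m+m'-1}$. Indeed, $XY$ and $YX$ lie in
$\mathcal{S}^{m+m'}$, and their $d$-th diagonals have the same leading
coefficient $\sum_{r+s=d}x_r(0)y_s(0)$.

(ii) The off-diagonal part of any $X\in\mathcal{S}^m$ equals $[L,Y]$ for
some $Y\in\mathcal{S}^{m-1}$, because
$[L,Y]_{k+d,k}=d(2k+d)Y_{k+d,k}$.

Call a formal series $H=L+\sum_{i\geq 1}z^iH_i$ admissible if
$H_i\in\mathcal{S}^{2-i(2-\alpha)}$ for all $i$. The series $L+zB$ is
admissible. Suppose that $H$ is admissible and $H_1,\dots,H_{j-1}$ are
diagonal. By (ii), choose $Y\in\mathcal{S}^{1-j(2-\alpha)}$ so that
$H_j+[Y,L]$ is diagonal. By (i), the series
$$
e^{z^jY}He^{-z^jY}=H+z^j[Y,H]+\tfrac12 z^{2j}[Y,[Y,H]]+\cdots
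$$
is again admissible, and its coefficients are diagonal through order
$z^j$.

After $j$ steps we obtain a formal series $W=1+O(z)$ of band matrices such
that $H=W^{-1}(L+zB)W$ is admissible and diagonal modulo $z^{j+1}$. The
vector $We_n$, divided by its $n$-th coordinate, then solves \eqref{rows}
modulo $z^{j+1}$, with the diagonal entry $H_{nn}$ in place of $E_n$. But
once $f_n=1$ and $f(0)=e_n$, the equations \eqref{rows} determine all
Taylor coefficients recursively: the equation with $k=n$ gives those of
the eigenvalue, and the others give those of $f$. Hence
$a_j(n)=(H_j)_{nn}=O(n^{2-j(2-\alpha)})$.
\end{proof}

2. {\em Proof of Theorem \ref{thm2}.} Fix an integer $m>4$ with
$1-m(1-\alpha)\leq 4\alpha-6$, and let $n$ be so large that
$R_{n-1}\geq 2R$. By \eqref{En} and Lemma~\ref{key},
$|E_n(z)-n^2|\leq n/2$ on $\Delta_{n-1}$. Cauchy's inequality gives
$$
\sum_{j\geq m}|a_j(n)|R^j\leq n\,(R/R_{n-1})^m=O(n^{4\alpha-6}).
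$$
The terms with $4\leq j<m$ are $O(n^{4\alpha-6})$ by Lemma~\ref{order}.
Thus
$$
E_n(z)=n^2+a_2(n)z^2+O(n^{4\alpha-6}),\qquad |z|\leq R.
$$
It remains to expand \eqref{a2} in powers of $x=1/n$:
\begin{multline*}
n^{1-2\alpha}a_2(n)=\frac{(1-x)^{2\alpha}}{2-x}-\frac{1}{2+x}\\
=\frac{1-2\alpha}{2}\,x+(\alpha^2-\alpha)x^2
+\frac{(1-2\alpha)(8\alpha^2-14\alpha+3)}{24}\,x^3+O(x^4).
\end{multline*}
This is the stated formula. \qed

\section{Spectral Riemann Surfaces}

1. Let $S$ be the set of $z$ for which $L+zB$ has an eigenvalue of
algebraic multiplicity greater than one. For $z\in\Delta_N$, the
eigenvalues in $|\lambda|<\mu_N$ are the roots of a monic polynomial of
degree $N$, and all other eigenvalues are simple. The coefficients of this
polynomial are analytic in $z$, since the power sums
$\operatorname{Trace}((L+zB)^jP_N(z))$ are. Its discriminant is not zero
at $z=0$, so $S\cap\Delta_N$ is finite. Hence $E_1,\dots,E_N$ continue, as
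its $N$ distinct roots, along every path from $0$ in
$\Delta_N\setminus S$, and a closed path permutes them.

Write $k\sim j$ if continuation along some closed path in
$\mathbb{C}\setminus S$ takes $E_k$ to $E_j$. We have to show that this
equivalence relation has only one class.

\begin{Proposition}
\label{sums}
Every equivalence class $\mathcal{M}$ satisfies
$$
\sum_{n\in\mathcal{M}}a_2(n)=0\quad\text{if }\alpha<1/2,\qquad
\sum_{n\in\mathcal{M}}a_4(n)=0\quad\text{if }\alpha\leq 1/2.
$$
\end{Proposition}

\begin{proof}
Let $s>0$ and $\rho=s^{1-\alpha/2}/4$. Since
$k^\alpha\leq(k^2+s)^{\alpha/2}$, the bound \eqref{shift} gives
$\|zB(L+s)^{-1}\|\leq 1/2$ for $|z|\leq\rho$. By \eqref{res}, the trace
norm of $(L+zB+s)^{-1}$ is then at most
$2\sum_k(k^2+s)^{-1}\leq\pi s^{-1/2}$.

Take $N$ with $R_N\geq\rho$ and consider
$$
F(z)=\sum_{n\in\mathcal{M},\;n\leq N}\frac{s^2}{E_n(z)+s}.
$$
Closed paths in $\Delta_N\setminus S$ only permute the terms, so $F$
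extends to a single-valued function on $\{|z|<\rho\}\setminus S$. By
Weyl's inequality \cite[Ch. II]{GK}, the sum of the moduli of the
eigenvalues of a trace class operator is at most its trace norm. Hence
$|F|\leq\pi s^{3/2}$, and the singularities of $F$ are removable. Cauchy's
inequality for the coefficients of $z^2$ and $z^4$ reads
\begin{gather*}
\Bigg|\sum_{n\in\mathcal{M},\;n\leq N}
\frac{s^2}{(n^2+s)^2}\,a_2(n)\Bigg|\leq 4^2\pi s^{\alpha-1/2},\\
\Bigg|\sum_{n\in\mathcal{M},\;n\leq N}\frac{s^2}{(n^2+s)^2}
\left(a_4(n)-\frac{a_2(n)^2}{n^2+s}\right)\Bigg|
\leq 4^4\pi s^{2\alpha-5/2}.
\end{gather*}
By Lemma~\ref{order}, the sequence $a_2(n)$ is absolutely summable for
$\alpha<1/2$, and so are $a_4(n)$ and $a_2(n)^2$ for $\alpha\leq 1/2$. Let
$N\to\infty$ and then $s\to\infty$, using dominated convergence.
\end{proof}

2. We also need the formula for $a_4(n)$, $n\geq 2$, found in \cite{DM},
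and we derive it here. Put $\zeta=E_n(z)-n^2$. By \eqref{rows} and
induction, $f_{n\pm j}=O(z^j)$. So the equations with $k=n\pm 2$ give
$$
f_{n-2}=\frac{zb_{n-2}f_{n-1}}{4n-4}+O(z^4),\qquad
f_{n+2}=-\frac{zc_{n+1}f_{n+1}}{4n+4}+O(z^4).
$$
Solving those with $k=n\pm 1$ for $f_{n\pm 1}$ and substituting into the
one with $k=n$, we get
$$
\zeta=\frac{z^2p_{n-1}}{2n-1+\zeta-\frac{z^2p_{n-2}}{4n-4}}
-\frac{z^2p_n}{2n+1-\zeta-\frac{z^2p_{n+1}}{4n+4}}+O(z^6).
$$
Therefore
$$
a_4(n)=\frac{p_{n-1}}{(2n-1)^2}\left(\frac{p_{n-2}}{4n-4}-a_2(n)\right)
-\frac{p_n}{(2n+1)^2}\left(\frac{p_{n+1}}{4n+4}+a_2(n)\right).
$$
By \eqref{a2}, this is $a_4(n)=\varphi(n)-\varphi(n-1)$, where
\begin{equation}
\label{phi}
\varphi(n)=\frac{p_n}{(2n+1)^2}
\left(\frac{p_n}{2n+1}-\frac{p_{n+1}}{4n+4}-\frac{p_{n-1}}{4n}\right).
\end{equation}
(On both sides $p_{n-1}p_n$ has the coefficient $2/(4n^2-1)^2$, and the
other terms match one by one.)
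\vspace{3mm}

3. {\em Proof of Theorem \ref{thm3}.} Suppose that some class
$\mathcal{M}$ does not contain $1$. Put $\gamma=2\alpha$, so that
$p_n=n^\gamma$. The sequence $w_n=\sqrt n/(2n+1)$, $n\geq 1$, is strictly
decreasing.

If $0\leq\gamma\leq 1/2$, then $p_n/(2n+1)=n^{\gamma-1/2}w_n$ is strictly
decreasing too. By \eqref{a2}, $a_2(n)>0$ for all $n\geq 2$, which
contradicts Proposition~\ref{sums}.

If $1/2\leq\gamma\leq 1$, write \eqref{phi} as
$$
\varphi(n)=\tfrac14\,n^{2\gamma-2}w_n^2\,g(1/n),\qquad
g(x)=\frac{4}{2+x}-(1+x)^{\gamma-1}-(1-x)^\gamma.
$$
We have $g(0)=0$. For $0<x<1$, the strict convexity of $(1+x)^{-2}$ gives
\begin{align*}
g'(x)&=(1-\gamma)(1+x)^{\gamma-2}+\gamma(1-x)^{\gamma-1}-(1+x/2)^{-2}\\
&\geq(1-\gamma)(1+x)^{-2}+\gamma-(1+x/2)^{-2}\\
&\geq\tfrac12\left((1+x)^{-2}+1\right)-(1+x/2)^{-2}>0.
\end{align*}
So $g(1/n)$ is positive and decreasing in $n$, and $\varphi(n)$ is
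strictly decreasing. Thus $a_4(n)<0$ for all $n\geq 2$, which again
contradicts Proposition~\ref{sums}. \qed

\section{Comments and questions}

1. The assumption that $\ell$ exists cannot be dropped from
Theorem~\ref{thm1}. By \eqref{main}, if $\alpha<3/4$ and the series
\eqref{trace} converges at one point $z\neq 0$, then $b_kc_k/k$ converges.
\vspace{3mm}

2. The exponent $4\alpha-3$ in \eqref{main} is sharp. As in
\cite[Section 4]{ADM}, take $b_k=c_k=k^\alpha$ for odd $k$ and $b_k=c_k=0$
for even $k$. The matrix splits into $2\times 2$ blocks, and for odd $n$
$$
T_n(z)=\tfrac12\left(2n+1-\sqrt{(2n+1)^2+4n^{2\alpha}z^2}\right).
$$
Its coefficient of $z^4$ is $n^{4\alpha}/(2n+1)^3$.
\vspace{3mm}

3. In the case \eqref{model}, it is conjectured in
\cite[Section 7.2]{DM} that $E_n$ is analytic in a disk of radius
$cn^{2-\alpha}$ for some $c>0$. Lemma~\ref{order} gives each Taylor
coefficient an order in $n$ consistent with this conjecture, but it does
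not control the constants. Do they grow at most exponentially in $j$?

\end{document}
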